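\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section} \swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbt}{\mathbb{T}}
\newcommand{\bbs}{\mathbb{S}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\cald}{\mathcal{D}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\calw}{\mathcal{W}}
\newcommand{\frb}{\mathfrak{B}}
\newcommand{\frd}{\mathfrak{D}}
\newcommand{\fri}{\mathfrak{I}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frp}{\mathfrak{p}}
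\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Affine realizations on arbitrary closed state spaces]{Affine realizations with affine state processes on arbitrary closed state spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a semilinear stochastic partial differential equation has an affine realization whose state processes are affine diffusions on a given closed set. This extends a theorem of Tappe from the canonical state space to all closed state spaces, with an optimal modulus of continuity for the drift. The proof rests on a structure theorem for affine diffusions. In particular, the state spaces of nondegenerate affine diffusions are exactly the products of a Euclidean space and real Siegel domains attached to representations of Euclidean Jordan algebras. We apply the results to the HJMM equation.
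\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to find out when, and on which state spaces, a stochastic partial differential equation (SPDE)
\begin{align}\label{SPDE}
dr_t = (A r_t + \alpha(r_t))dt + \sigma(r_t)dW_t, \qquad r_0 = h_0
\end{align}
can be realized by finite dimensional affine processes. Here $A$ generates a $C_0$-semigroup on a separable Hilbert space $H$, the mappings $\alpha : H \to H$ and $\sigma : H \to H^n$ are continuous, and $W$ is an $\bbr^n$-valued Wiener process. Let $H = G \oplus V$ with $G$ closed and $V$ finite dimensional, and let $\frd \subset V$ be a closed set with affine hull $V$. We ask that, for every $h_0$ in a set $\fri$ of initial points, there is locally a solution
\begin{align*}
r = \psi + X,
\end{align*}
where $\psi$ is a deterministic curve in $G$ and $X$ is a time-inhomogeneous affine diffusion in $\frd$.

Finite dimensional realizations have been investigated mainly for the HJMM equation of interest rate theory; see \cite{BS, FT}. The question above was raised by Tappe, who answered it in \cite[Thm.~3.6]{Tappe} under three hypotheses:
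\begin{itemize}
\item $\frd$ is linearly isomorphic to the canonical state space $\bbr_+^m \times \bbr^{d-m}$;
\item $\alpha$ is Lipschitz continuous on $H$, leaves $\cald(A)$ invariant, and is Lipschitz continuous for the graph norm;
\item $\fri = \partial \fri \oplus \frd$, where $\partial \fri \cap \cald(A)$ is open in $G \cap \cald(A)$ for the graph norm.
\end{itemize}

The first hypothesis excludes, for instance, Wishart processes. Removing it requires knowing all affine diffusions on all closed sets, a question which goes back to \cite[Sec.~12]{DFS}. Classifications are available in dimension two \cite{GS}, for polyhedral and quadratic state spaces \cite{SV}, for positive semidefinite matrices \cite{CFMT} and for irreducible symmetric cones \cite{CKMT}; see also \cite{GT}. On compact state spaces there is no diffusion \cite{KL}. There are also examples on cones which are neither polyhedral nor symmetric \cite{CKMT}, and on nonconvex sets \cite{CT}. The invariance theorem of Abi Jaber, Bouchard and Illand \cite{ABI}, extended to Hilbert spaces in \cite{AT}, provides a test for given coefficients on any closed set. It does not say which sets and which affine coefficients pass the test, and this is what we determine here.

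To describe our results, we set $\beta := A + \alpha$, fix $x_* \in \frd$, and write $\Pi_G,\Pi_V$ for the projections. For $\sigma \in V^n$ we regard $\sigma^2 := \sum_k \sigma_k \otimes \sigma_k$ as a bilinear form on $V^*$. A mapping on $\frd$ is called affine if it extends to an affine mapping on $V$. Let $\frb$ be the set of all $g \in G$ such that
\begin{align}
\label{B1} &g + \frd \subset \cald(A) \quad \text{and} \quad \sigma(g + \frd) \subset V^n,
\\ \label{B2} &\beta(g+x) - \beta(g+x_*) \in V \quad \text{for all } x \in \frd,
\\ \label{B3} &b_g := \Pi_V \beta(g + \cdot) \text{ and } a_g := \sigma^2(g + \cdot) \text{ are affine on } \frd,
\\ \label{B4} &a_g \text{ is parallel and } b_g - \kappa_g \text{ is inward pointing.}
\end{align}
The new ingredient is $\kappa_g$. We will show that a parallel affine diffusion coefficient, on any closed set, is built from simple Euclidean Jordan algebras $E_i$ and representations of them on spaces $M_i$. The term $\kappa_g$ is given explicitly by these data. For convex $\frd$ it may be taken to be the constant vector
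\begin{align}\label{kappa-bar}
\bar{\kappa} = \frac{1}{4} \sum_{i} \Big( d_i (\rho_i - 1) + \frac{\dim M_i}{\rho_i} \Big) \epsilon_i,
\end{align}
where $\rho_i$ and $d_i$ are the rank and the Peirce constant of $E_i$, and $\epsilon_i \in V$ represents its trace. For polyhedra we have $\bar{\kappa} = 0$, and on the canonical state space (\ref{B1})--(\ref{B4}) become the conditions of \cite{Tappe}. Our results are the following.
\begin{itemize}
\item For every closed $\frd$, every locally Lipschitz continuous $\alpha$ and open $\partial \fri$, a realization exists if and only if $\partial \fri \subset \frb$ (Theorem~\ref{thm-main}). For drifts with values in a finite dimensional subspace of $\cald(A)$, continuity suffices.

\item Without any of the three hypotheses, the maximal set of initial points consists of those $g + x$ with $x \in \frd$ for which the deterministic equation
\begin{align}\label{ODE}
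\psi'(t) = \Pi_G \beta(\psi(t) + x_*), \qquad \psi(0) = g
\end{align}
has a local solution with values in $\frb$ (Theorem~\ref{thm-max}).

\item The equivalence in the first item is false without openness, and it is false for every modulus of continuity $\omega$ with $\omega(t)/t \to \infty$ as $t \downarrow 0$ in place of the Lipschitz modulus (Examples~\ref{ex-open} and \ref{ex-modulus}).

\item If the volatility spans $V$ at a single initial point, then $\frd$ is automatically convex, and belongs to an explicit list. The only cones in this list are the products of symmetric cones and linear spaces (Theorem~\ref{thm-nondeg} and Corollary~\ref{cor-nondeg}).
\end{itemize}
As in \cite{Tappe}, equations with jumps are not considered.

The paper proceeds as follows. Section~\ref{sec-fol} reduces the invariance of a foliation to a finite dimensional problem, which is solved in Section~\ref{sec-adm}. Section~\ref{sec-main} contains the results on realizations, and Section~\ref{sec-HJMM} treats Wishart state processes for the HJMM equation. Appendix~\ref{app} provides what we need about cones and Jordan algebras.

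\section{Invariant foliations for SPDEs}\label{sec-fol}

We keep the framework of the introduction. Solutions of stochastic equations have continuous paths, and the stochastic basis and the Wiener process are part of the solution. Let $\bbt = [0,\delta]$ with $\delta > 0$. By a solution of (\ref{ODE}) on $\bbt$ we mean one in $C^1(\bbt;G) \cap C(\bbt;\cald(A))$, where $\cald(A)$ carries the graph norm.

\begin{definition}
A \emph{foliation generated by $\frd$} is a family $\calm_t = \psi(t) + \frd$, $t \in \bbt$ with $\psi \in C^1(\bbt;G)$. It is \emph{invariant} if, for all $t_0 \in \bbt$ and $h_0 \in \calm_{t_0}$, equation (\ref{SPDE}) has a weak solution such that almost surely $r_t \in \calm_{t_0+t}$ for all $t \leq \delta - t_0$. An invariant foliation is \emph{affine} if (\ref{B3}) holds for all $g \in \psi(\bbt)$.
\end{definition}

Let $b : V \to V$ be affine, and let $a$ be an affine mapping from $V$ to the symmetric bilinear forms on $V^*$ which is nonnegative on $\frd$. We set
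\begin{align*}
\calg f(x) := Df(x) b(x) + \tfrac{1}{2} \langle a(x), D^2 f(x) \rangle.
\end{align*}

\begin{definition}
The pair $(b,a)$ is \emph{admissible} if $\calg f(x) \geq 0$ whenever $f$ is $C^2$ near $x \in \frd$ and $f|_{\frd}$ has a local minimum at $x$.
\end{definition}

The next result combines the usual tangential conditions (cf.\ \cite[Sec.~2]{Tappe}) with the maximum principle.

\begin{proposition}\label{prop-fol}
A foliation is invariant and affine if and only if $\psi$ solves (\ref{ODE}) with $g = \psi(0)$, and every $g \in \psi(\bbt)$ satisfies (\ref{B1})--(\ref{B3}) with an admissible pair $(b_g,a_g)$.
\end{proposition}

\begin{proof}
Let $(v_i)$ be a basis of $V$. As $\cald(A^*)$ is dense, there are $\zeta_i \in \cald(A^*)$ with $\langle \zeta_i,v_j \rangle = \delta_{ij}$. Then $P := \sum_i \langle \zeta_i,\cdot \rangle v_i$ is a projection onto $V$. For $\zeta \in \cald(A^*)$ the vector $\tilde{\zeta} := (I - P^*)\zeta$ belongs to $\cald(A^*) \cap V^{\perp}$. Consider the conditions
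\begin{align}\label{weak-tang}
\langle A^* \tilde{\zeta},h \rangle = \langle \tilde{\zeta},\psi'(t) - \alpha(h) \rangle, \qquad \langle \tilde{\zeta},\sigma_k(h) \rangle = 0
\end{align}
for all $\zeta \in \cald(A^*)$, $t \in \bbt$, $h \in \calm_t$ and $k \leq n$. Since $A^{**} = A$, they say that $\sigma(h) \in V^n$, $h \in \cald(A)$ and
\begin{align*}
Ah = (I-P)(\psi'(t) - \alpha(h)) + \sum_i \langle A^* \zeta_i,h \rangle v_i.
\end{align*}
This identity means $\beta(h) - \psi'(t) \in V$, and it shows that $(t,x) \mapsto A(\psi(t)+x)$ is continuous on $\bbt \times \frd$. Moreover, $\calm_t \subset \cald(A)$ implies $V \subset \cald(A)$, because $\frd - \frd$ spans $V$. Hence (\ref{weak-tang}) holds if and only if $\psi$ solves (\ref{ODE}) and (\ref{B1}), (\ref{B2}) hold on $\psi(\bbt)$.

Invariance implies (\ref{weak-tang}). Indeed, let $t_0 < \delta$ and let $r$ be a weak solution in the foliation starting from $h \in \calm_{t_0}$. The It\^o process $\langle \tilde{\zeta},r_t \rangle = \langle \tilde{\zeta},\psi(t_0+t) \rangle$ is deterministic and $C^1$. Comparing the continuous integrands at $t=0$ gives (\ref{weak-tang}) at $t_0$. The case $t_0 = \delta$ follows by continuity.

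We may therefore assume (\ref{weak-tang}), and (\ref{B3}) on $\psi(\bbt)$. For a $\frd$-valued process $X$, the process $\psi(t_0 + \cdot) + X$ is then a weak solution of (\ref{SPDE}) if and only if
\begin{align}\label{SDE}
dX_t = b_{\psi(t_0+t)}(X_t)dt + \sigma(\psi(t_0+t) + X_t)dW_t.
\end{align}
Let $\calg_t$ be the operator of $(b_{\psi(t)},a_{\psi(t)})$. These affine mappings depend continuously on $t$, since $\frd$ contains an affine basis. If (\ref{SDE}) has $\frd$-valued solutions for all starting data, then It\^o's formula and stopping give $\calg_{t_0} f(x) \geq 0$ at local minima of $f|_{\frd}$, first for $t_0 < \delta$ and then for $t_0 = \delta$.

Conversely, let all pairs be admissible, and set $\calg_t := \calg_{\delta}$ for $t > \delta$. The operator $\partial_t + \calg_t$, acting on the restrictions of $C_c^{\infty}(\bbr \times V)$ to $\bbr_+ \times \frd$, satisfies the positive maximum principle. By \cite[Thm.~4.5.4]{EK} its martingale problem has a c\`adl\`ag solution in the one-point compactification for every starting point. Let $\chi \in C_c^{\infty}(\bbr \times V)$ equal one near the origin. By linear growth, $(\partial_t + \calg_t)\chi(\cdot/j) \to 0$ boundedly and pointwise as $j \to \infty$, so the solution stays in $\bbr_+ \times \frd$; see \cite[Thm.~4.3.8]{EK}. It has continuous paths and solves (\ref{SDE}) on an extended stochastic basis; see \cite[Sec.~5.3]{EK}.
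\end{proof}

\section{Admissible affine mappings and their state spaces}\label{sec-adm}

In this section, we determine the admissible pairs. Let $(b,a)$ be as in Section~\ref{sec-fol}, and let $K$ be the closed convex hull of $\frd$. Let $\cala$ be the space of affine functions $V \to \bbr$, and let
\begin{align*}
C := \{ u \in \cala : u \geq 0 \text{ on } \frd \}.
\end{align*}
This is a closed convex cone which contains no line, and $K$ is the set where all $u \in C$ are nonnegative. We equip $\cala$ with the commutative product
\begin{align*}
(uv)(x) := a(x)(Du,Dv),
\end{align*}
and write $L_v u := vu$. \emph{All products and powers of affine functions refer to this product.} Conversely, every commutative product on $\cala$ which annihilates the constants defines an affine mapping $a$. All squares belong to $C$. By the Cauchy--Schwarz inequality, for $x \in K$ the set
\begin{align*}
J_x := \{ u \in \cala : u^2(x) = 0 \}
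\end{align*}
is the kernel of the form $(u,v) \mapsto (uv)(x)$. For $v \in \cala$ we introduce the affine vector field $Y_v(x) := a(x)(Dv,\cdot) \in V$. Its flow $\Phi_t^v$ satisfies $u \circ \Phi_t^v = e^{tL_v}u$ for $u \in \cala$.

\begin{definition}
For $x \in \frd$ let $\caln(x)$ be the set of all $\eta \in \cala$ such that $\eta(x) = 0$ and $\eta \geq -c\| \cdot - x \|^2$ on $\frd$ for some $c \geq 0$. We call $a$ \emph{parallel} on $\frd$ if $\caln(x) \subset J_x$ for all $x \in \frd$. We call $F : \frd \to V$ \emph{inward pointing} if $D\eta(F(x)) \geq 0$ for all $x \in \frd$ and $\eta \in \caln(x)$.
\end{definition}

For convex $\frd$ we have $\caln(x) = \{ \eta \in C : \eta(x) = 0 \}$. On the canonical state space these notions thus agree with those of \cite{Tappe}.

\begin{lemma}\label{lemma-flow}
The mapping $a$ is parallel on $\frd$ if and only if all flows $\Phi^v$ preserve $\frd$. In this case $a$ is parallel on $K$, we have $e^{tL_v}C = C$ for all $t \in \bbr$ and $v \in \cala$, and $J_x$ is a subalgebra for each $x \in K$.
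\end{lemma}

\begin{proof}
Being parallel means that every $Y_v$ is annihilated by all proximal normals of $\frd$. For a Lipschitz vector field, this is equivalent to the invariance of $\frd$ under its flow, by Bony's theorem \cite{Bony}. The flows are affine, so they then preserve $K$ and $C$. If $u \in J_x$, then $u^2 \in C$ vanishes at $x$. Hence $u^2$ is a normal of $K$ at $x$, and $u^2 \in J_x$. Polarization completes the proof.
\end{proof}

The following lemma is a reformulation of \cite[Thm.~2.3]{ABI} for affine coefficients, where there is a short direct proof.

\begin{lemma}\label{lemma-trace}
The pair $(b,a)$ is admissible if and only if $a$ is parallel on $\frd$ and
\begin{align}\label{trace-cond}
D\eta(b(x)) \geq \tfrac{1}{2} \Tr(L_{\eta} \,|\, \cala/J_x) \quad \text{for all $x \in \frd$ and $\eta \in \caln(x)$.}
\end{align}
\end{lemma}

\begin{proof}
The elements of $\caln(x)$ are exactly the functions $\eta = Df(x)(\cdot - x)$, where $f$ is $C^2$ and $f|_{\frd}$ has the local minimum $f(x) = 0$. With $\gamma_j(s) := s - js^2$, the function $\gamma_j \circ f$ also has a local minimum on $\frd$ at $x$, and $\calg(\gamma_j \circ f)(x) = \calg f(x) - j\eta^2(x)$. Letting $j \to \infty$, we see that admissibility forces $a$ to be parallel.

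Now let $a$ be parallel. Choose $v_1,\ldots,v_k \in \cala$ which form an orthonormal basis of $\cala/J_x$ for $(u,v) \mapsto (uv)(x)$, and put $Y_j := Y_{v_j}$. Then $a(x) = \sum_j Y_j(x) \otimes Y_j(x)$ and $\sum_j Y_j^2 \eta(x) = \sum_j (v_j(\eta v_j))(x) = \Tr(L_{\eta} \,|\, \cala/J_x)$. Consequently,
\begin{align}\label{Hoermander}
\calg f(x) = D\eta(b(x)) - \tfrac{1}{2} \Tr(L_{\eta} \,|\, \cala/J_x) + \tfrac{1}{2} \sum_j Y_j^2 f(x).
\end{align}
The flows preserve $\frd$, so $Y_j^2 f(x) \geq 0$, and (\ref{trace-cond}) is sufficient.

For necessity, let $V_0$ be a complement of the span of the independent vectors $Y_j(x)$. For $s \in \bbr^k$ and $y \in V_0$, let $\Psi(s,y)$ be the image of $x+y$ under the time one flow of $\sum_j s_j Y_j$. Then $\Psi$ is a diffeomorphism near $(0,0)$, and $\Psi(s,y) \in \frd$ if and only if $x+y \in \frd$. Thus $\tilde{f}(\Psi(s,y)) := f(x+y)$ has a local minimum on $\frd$ at $x$, and $Y_j^2 \tilde{f}(x) = 0$. Since $D\eta(Y_j(x)) = 0$, we have $D\tilde{f}(x) = D\eta$. Applying (\ref{Hoermander}) to $\tilde{f}$ gives (\ref{trace-cond}).
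\end{proof}

We turn to the structure of the algebra $\cala$. Our notation for Jordan algebras, and the facts (J1)--(J4), are explained in Appendix~\ref{app}.

\begin{definition}
A \emph{normal form} of $a$ is a decomposition $\cala = E \oplus M \oplus Z$ together with a subspace $N \subset Z$ containing the constants, such that with $\calw := E \oplus M \oplus N$ the following holds.
\begin{enumerate}
\item[(N1)] $E$ is a subalgebra, and is a Euclidean Jordan algebra with unit $e$. We have $EM \subset M$, and $p \mapsto 2L_p|_M$ is a representation of $E$.
\item[(N2)] $N\cala = 0$ and $MM \subset N$. For $p \in E$ and $m,m' \in M$ we have $(pm)m' = m(pm')$, and $m^2 \neq 0$ if $m \neq 0$.
\item[(N3)] $\cala \cala \subset \calw$, and for $\zeta \in Z$ the operator $L_{\zeta}$ is a derivation of $\calw$ which preserves $E$ and $M$.
\end{enumerate}
\end{definition}

We denote the components of $u \in \cala$ by $u_E$ and so on. From (N1) and (N2) we obtain $p^2 m = 2p(pm)$ and
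\begin{align}\label{exp-m}
e^{L_m} p^2 = p^2 + p^2 m + \tfrac{1}{2} m(p^2 m) = (p + pm)^2, \quad p \in E, \ m \in M.
\end{align}
If $p$ is invertible, then so is $L_p|_M$. Hence the set
\begin{align*}
\Sigma := \{ e^{L_m} q : m \in M, \ q \in \Omega \}
\end{align*}
is a dense subset of $\{ w^2 : w \in \calw \}$.

\begin{theorem}\label{thm-structure}
The following statements are equivalent:
\begin{enumerate}
\item[(i)] $a$ is parallel on $K$.
\item[(ii)] There are a normal form of $a$ and a subset $N_+ \subset N$ such that
\begin{align}\label{K-form}
K = \{ x \in V : w^2(x) \geq 0 \text{ for all } w \in \calw, \ \nu(x) \geq 0 \text{ for all } \nu \in N_+ \}.
\end{align}
\end{enumerate}
In this case, one can choose $\calw = C - C$ and $N_+ = C \cap N$.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): Put $\calw := C - C$. Since squares lie in $C$, we have $\cala \cala \subset \calw$. By Lemmas~\ref{lemma-flow} and \ref{lemma-cone}, $\calw$ is a Jordan algebra. Let $N := \{ v \in \calw : v^2 = 0 \}$. By the Cauchy--Schwarz inequality, $N$ is a subspace with $N\cala = 0$.

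\emph{Step 1: Conditions (N1) and (N2).} By (J1) we have $\calw = E \oplus R$, where $R \supset N$ is the radical and $E$ is a semisimple subalgebra with unit $e$. If a sum of squares of elements of $E$ vanishes, then each square vanishes, because $C$ contains no line. The elements then lie in $N \cap E = 0$. Thus $E$ is Euclidean.

Let $u \in C$ with $u^{k+1} = 0$ for some $k \geq 2$. Then $\exp(tL_{u^{k-1}})u = u + tu^k$ lies in $C$ for all $t \in \bbr$, whence $u^k = 0$. By induction, every nilpotent element of $C$ lies in $N$. Applying this to $v^2$ for $v \in R$, we obtain $RR \subset N$.

The ideal $R$ is the sum of its eigenspaces for $L_e$, with eigenvalues $1,\frac{1}{2},0$. If $v \in R$ and $ev = v$, then $v^2 = ev^2 = 0$, so $v \in N$ and $v = ev = 0$. If $v \in R$ and $ev = 0$, then $vE = 0$, so $v\calw \subset N$. Hence $e^{tL_v}u = u + t\,vu \in C$ for all $u \in C$ and $t \in \bbr$. This gives $v\calw = 0$ and $v \in N$. Therefore $R = M \oplus N$, where $M$ is the eigenspace of $L_e|_{\calw}$ for $\frac{1}{2}$, and $EM \subset M$.

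For $p \in E$ and $m \in M$, the linearized Jordan identity for the triple $(e,p,m)$ reads $2[L_e,L_{pm}] = [L_p,L_m]$. Evaluating it at $q \in E$ and at $m' \in M$ yields
\begin{align}\label{Peirce-id}
(pq)m = p(qm) + q(pm), \qquad (pm)m' = m(pm').
\end{align}
This proves (N1) and (N2).

\emph{Step 2: The cone $C$.} For $u \in C$ we have
\begin{align*}
u_N = \lim_{t \to \infty} e^{-tL_e}u \in C, \qquad u_E = \lim_{t \to \infty} e^{-t} e^{tL_e}u \in C.
\end{align*}
If $u_E = \sum_j \lambda_j c_j$ is a spectral decomposition, then $\lambda_j c_j = \lim_{t \to \infty} e^{-t} e^{tL_{c_j}}u_E \in C$. As $c_j = c_j^2 \in C$, we get $\lambda_j \geq 0$, so $u_E \in E_+$. Suppose that $q := u_E \in \Omega$, and choose $m \in M$ with $qm = u_M$. Then $e^{-L_m}u = q + \nu$ with $\nu \in N$, and $\nu \in C$ by the first limit. Hence
\begin{align}\label{C-form}
\{ u \in C : u_E \in \Omega \} = \Sigma + (C \cap N).
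\end{align}
The left-hand side is dense in $C$, as we may add small multiples of $e$. This gives (\ref{K-form}) with $N_+ = C \cap N$.

\emph{Step 3: Condition (N3).} For $x \in K$ the form $(u,v) \mapsto (uv)_N(x)$ on $\cala$ is nonnegative by Step~2, and it vanishes at $(e,e)$. Thus $(ev)_N = 0$ for all $v \in \cala$. So $L_e$ maps $\cala$ into $E \oplus M$, where it is invertible, and $\cala = E \oplus M \oplus Z$ with $Z := \ker L_e$.

Take an interior point $u$ of $C$ in $\calw$ with $q := u_E \in \Omega$. Applying $e^{-L_m}$ as in Step~2, and then $\exp(-L_{\log q})$, we find an interior point of the form $u_0 = e + \nu$ with $\nu \in N$. Let $\zeta \in Z$. Then $\zeta u_0 = 0$ and $\zeta u_0^2 = \zeta e = 0$. By Lemma~\ref{lemma-cone}, $L_{\zeta}$ is a derivation of $\calw$. Since it annihilates $e$, it commutes with $L_e$ on $\calw$, and preserves $E$ and $M$.

(ii) $\Rightarrow$ (i): We claim that $e^{L_v} \Sigma = \Sigma$ for $v \in E \cup M \cup Z$. By (N1) and (N2), on $\calw$ we have $[L_m,L_{m'}] = 0$ and $[L_p,L_m] = -L_{pm}$. The first relation proves the claim for $v \in M$. The second one, together with $e^{L_p}\Omega = \Omega$, proves it for $v \in E$. For $v \in Z$ the operator $e^{L_v}$ is an automorphism of $\calw$ which preserves $E$ and $M$, and the claim follows. All these operators fix $N$ pointwise. Hence the corresponding flows preserve the set (\ref{K-form}), and every normal $\eta$ of $K$ at $x$ satisfies $(\eta v)(x) = 0$ for a spanning set of functions $v$.
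\end{proof}

From now on, whenever $a$ is parallel, we fix a normal form with $\calw = C - C$. Step~2 applies to every such normal form. For $x \in K$ we define the nonnegative form $B_x(m,m') := (mm')(x)$ on $M$. Since
\begin{align*}
0 \leq (e+m)^2(x) = e(x) + m(x) + B_x(m,m), \quad m \in M,
\end{align*}
the functional $m \mapsto m(x)$ vanishes on $\ker B_x$. So there is $y \in M$, unique modulo $\ker B_x$, with $m(x) = B_x(y,m)$ for all $m \in M$. We define $z(x) \in E$ by
\begin{align*}
\tr(q z(x)) = q(x) - \tfrac{1}{2} B_x(qy,y), \quad q \in E.
\end{align*}
Completing the square gives
\begin{align}\label{square}
(p+m)^2(x) = \tr(p^2 z(x)) + B_x(m+py,m+py), \quad p \in E, \ m \in M.
\end{align}
In particular, $z(x) \in E_+$. From (\ref{exp-m}), (\ref{C-form}) and (\ref{square}) we deduce
\begin{align}\label{min}
\tr(q z(x)) = \min \{ u(x) : u \in C, \ u_E = q \}, \quad q \in \Omega.
\end{align}

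Let $E = \bigoplus_i E_i$ be the decomposition into simple ideals, with units $e_i$, ranks $\rho_i$ and Peirce constants $d_i$. The spaces $M_i := e_i M$ are $B_x$-orthogonal and $M = \bigoplus_i M_i$. Let $k_i(x)$ be the rank of the $E_i$-component of $z(x)$, and let $l_i(x)$ be the rank of $B_x$ on $M_i$. The functional $u \mapsto \tr(u_{E_i})$ on $\cala$ vanishes on the constants, so it equals $u \mapsto Du(\epsilon_i)$ for a unique $\epsilon_i \in V$. We define $\bar{\kappa}$ by (\ref{kappa-bar}), and
\begin{align}\label{kappa}
\kappa(x) := \frac{1}{4} \sum_i \Big( d_i k_i(x) + \frac{l_i(x)}{\rho_i} \Big) \epsilon_i, \quad x \in K.
\end{align}

\begin{proposition}\label{prop-trace}
Let $a$ be parallel on $K$. For all $x \in K$ and $\eta \in J_x$ we have
\begin{align*}
\tfrac{1}{2} \Tr(L_{\eta} \,|\, \cala/J_x) = D\eta(\kappa(x)).
\end{align*}
\end{proposition}

\begin{proof}
Write $\eta = p + m + \zeta$ with $p = \sum_i p_i \in E$, $m \in M$ and $\zeta \in Z$. Put $z := z(x)$ and $R := M \oplus N$. The operator $L_{\eta}$ preserves the chain
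\begin{align*}
J_x \subset J_x + R \subset J_x + \calw \subset \cala,
\end{align*}
and it vanishes on the last quotient. By (\ref{square}), the first two quotients are $M/\ker B_x$ and $E/E^0$, where
\begin{align}\label{E0}
E^0 := \{ q \in E : \tr(q^2 z) = 0 \}.
\end{align}

On $M/\ker B_x$ the operator $L_m$ acts as zero. The operator $L_{\zeta}$ is skew for $B_x$, because it is a derivation which annihilates $N$. By (J4), the trace of $L_{\eta}$ on this quotient is therefore $\sum_i l_i(x) \tr(p_i)/(2\rho_i)$.

The action on $E/E^0$ is induced by $T := (L_p + L_{\zeta})|_E$. Since $Y_{\eta}(x) = 0$, the operator $e^{tL_{\eta}}$ maps $C$ onto itself without changing values at $x$. It transforms $E$-components by $e^{tT}$. Thus (\ref{min}) shows that $\tr(z\,e^{tT}q)$ is constant in $t$ for $q \in \Omega$, whence
\begin{align}\label{zT}
\tr(z\,Tq) = 0, \quad q \in E.
\end{align}
Let $z = \sum_j \lambda_j c_j$ be a spectral decomposition with Peirce spaces $E_{jk}$, and put $\pi_j := \tr(pc_j)$. From $\zeta c_j = 2c_j(\zeta c_j)$ we see that $\zeta c_j$ is orthogonal to all $c_k$. Taking $q = c_j$ in (\ref{zT}) thus gives $\lambda_j \pi_j = 0$.

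The space $E^0$ is the sum of the $E_{jk}$ with $\lambda_j = \lambda_k = 0$. The trace of $T$ on $E/E^0$ is the trace of its compression to the sum of the other Peirce spaces. The skew operator $L_{\zeta}$ contributes nothing. By (J3), the compression of $L_p$ to $E_{jk}$ is the scalar $(\pi_j + \pi_k)/2$. As $\pi_j = 0$ whenever $\lambda_j > 0$, the trace equals
\begin{align*}
\sum_{j : \lambda_j > 0} \ \sum_{k : \lambda_k = 0} \frac{\pi_k}{2} \dim E_{jk} = \frac{1}{2} \sum_i d_i k_i(x) \tr(p_i).
\end{align*}
Adding the two traces and using $\tr(p_i) = D\eta(\epsilon_i)$ finishes the proof.
\end{proof}

\begin{theorem}\label{thm-adm}
The following statements are true:
\begin{enumerate}
\item $(b,a)$ is admissible if and only if $a$ is parallel on $\frd$ and $b - \kappa$ is inward pointing.
\item If $\frd$ is convex, the same holds with the constant $\bar{\kappa}$ in place of $\kappa$.
\item If $\frd$ is a convex polyhedron and $a$ is parallel on $\frd$, then $\bar{\kappa} = 0$.
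\end{enumerate}
In particular, these criteria do not depend on the choice of the normal form.
\end{theorem}

\begin{proof}
(1) This follows from Lemma~\ref{lemma-trace} and Proposition~\ref{prop-trace}.

(2) Let $a$ be parallel, $x \in \frd$ and $\eta \in \caln(x)$. Then $\eta \in C \cap J_x$, so $p := \eta_E \in E_+ \cap E^0$ with $E^0$ as in (\ref{E0}). Thus $\tr(p_i) \geq 0$, and $k_i(x) \leq \rho_i - 1$ whenever $p_i \neq 0$. This gives
\begin{align}\label{kappa-ineq}
D\eta(\kappa(x)) \leq D\eta(\bar{\kappa}).
\end{align}
Hence $b - \kappa$ is inward pointing if $b - \bar{\kappa}$ is.

We claim that equality holds in (\ref{kappa-ineq}) if $\caln(x)$ is a ray. We may assume $p \neq 0$. For $m \in \ker B_x$ we have $m^2 \in \caln(x) \cap N = \{0\}$, so $m = 0$. Thus $l_i(x) = \dim M_i$ for all $i$. For $q \in E^0$ we have $(q - qy)^2 \in \caln(x)$ by (\ref{square}), so $q^2$ is a multiple of $p$. Hence exactly one of the eigenvalues $\lambda_j$ of $z(x)$ vanishes, and $k_i(x) = \rho_i - 1$ if $p_i \neq 0$. This proves the claim.

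The normal cone at any boundary point $x$ is the closed convex cone generated by limits of normals at points $x_j \to x$ where the normal cone is a ray. This is \cite[Thm.~25.6]{Rock}, applied to the gauge of $\frd$ with respect to an interior point. Since $b - \bar{\kappa}$ is continuous, it is inward pointing if $b - \kappa$ is.

(3) The cone $C$ has finitely many extreme rays, and they span $\calw$. Each group $e^{tL_v}$ permutes them, and by continuity fixes each of them. So the operators $L_v|_{\calw}$ are simultaneously diagonalizable. For $m \in M$ the operator $L_m|_{\calw}$ is nilpotent, whence $m = 2L_m e = 0$. The operators $L_p|_E$ commute, so $E$ is associative and all $\rho_i$ equal one.
\end{proof}

On irreducible symmetric cones, (2) corresponds to the drift condition of \cite{CKMT}, and (3) recovers the condition of \cite{SV} for polyhedra. Nonconvex state spaces are unions of orbits of the flows, by Lemma~\ref{lemma-flow}. If $K$ contains no line, the orbits are described by ranks.

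\begin{corollary}
Let $a$ be parallel on $K$, and suppose that $K$ contains no line. Then $a$ is parallel on $\frd$ if and only if $\frd$ is a union of level sets of the mapping $x \mapsto \big( (\nu(x))_{\nu \in N}, (k_i(x))_i \big)$ on $K$.
\end{corollary}

\begin{proof}
Here $\cala = \calw$, so a point of $K$ is determined by the values $\nu(x)$, by $y$ modulo $\ker B_x$, and by $z$. All flows fix the values $\nu(x)$. By (\ref{min}), the flow $\Phi_t^m$ fixes $z$, and it replaces $y$ by $y + tm$. The flow $\Phi_t^p$ replaces $z$ by $e^{tL_p}z$. By (J2), the orbits are the stated level sets.
\end{proof}

Let $\phi$ be a self-adjoint representation of a Euclidean Jordan algebra $E$ on a Euclidean space $M$, and define $Q : M \to E$ by $\tr(qQ(y)) = \langle \phi(q)y,y \rangle$ for $q \in E$. The associated \emph{real Siegel domain} is
\begin{align*}
S(E,M) := \{ (\xi,y) \in E \times M : \xi - Q(y) \in E_+ \}.
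\end{align*}
For $M = 0$ it is a symmetric cone, and for $E = \bbr$ it is a paraboloid. Further examples are the sets $\{ \xi \succeq yy^* \}$ with Hermitian $\xi$ and rectangular $y$.

\begin{theorem}\label{thm-nondeg}
The following statements are equivalent:
\begin{enumerate}
\item[(i)] There is an admissible pair $(b,a)$ on $\frd$ such that $a(x_0)$ is positive definite for some $x_0 \in \frd$.
\item[(ii)] $\frd$ is affinely isomorphic to $S(E_1,M_1) \times \ldots \times S(E_s,M_s) \times \bbr^l$ with simple $E_i$ and $s,l \geq 0$.
\end{enumerate}
If such a set $\frd$ is a cone, then all $M_i$ vanish.
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): By Lemmas~\ref{lemma-flow} and \ref{lemma-trace}, $a$ is parallel on $\frd$ and on $K$. It is therefore singular at the boundary of $K$, and $x_0$ is an interior point of $K$. If $v^2 \in C$ vanishes at an interior point, then $v^2 = 0$, and evaluation at $x_0$ shows that $v$ is constant. So $a$ is positive definite on the whole interior of $K$. The orbits of the group generated by the flows are thus open in this connected set, which is therefore a single orbit. It meets $\frd$, whence $\frd = K$.

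Moreover, $N$ consists of the constants, so $B_x = B$ is a fixed inner product on $M$, and (\ref{square}) holds for all $x \in V$. Let $1,\zeta_1,\ldots,\zeta_l$ be a basis of $Z$, and define $\xi \in E$ by $\tr(q\xi) = q(x)$ for $q \in E$. Then $x \mapsto (\xi,y,\zeta_1(x),\ldots,\zeta_l(x))$ is an affine bijection from $V$ to $E \times M \times \bbr^l$. With $\phi(q) = 2L_q|_M$ and the inner product $B/4$ we have $z(x) = \xi - Q(y)$. By (\ref{K-form}) and (\ref{square}), the image of $K$ is $S(E,M) \times \bbr^l$, and $S(E,M) = \prod_i S(E_i,M_i)$.

(ii) $\Rightarrow$ (i): Let $\frd = S(E,M) \times \bbr^l$ and $B := 4\langle \cdot,\cdot \rangle$. Identify $q \in E$ and $m \in M$ with the functions $\tr(q\xi)$ and $B(y,m)$, and let $\zeta_j$ be the coordinates of $\bbr^l$. Extend the product of $E$ by
\begin{align*}
pm := \tfrac{1}{2}\phi(p)m, \quad mm' := B(m,m'), \quad \zeta_j \zeta_k := \delta_{jk}, \quad \zeta_j p = \zeta_j m := 0,
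\end{align*}
where the constants annihilate everything. This defines a mapping $a$ in normal form. By (\ref{square}), it is nonnegative on $\frd$ and positive definite in the interior, and (\ref{K-form}) holds with $N_+ = \{1\}$. So $a$ is parallel by Theorem~\ref{thm-structure}, and $(\bar{\kappa},a)$ is admissible by Theorem~\ref{thm-adm}.

Finally, $\tr Q(y) = \| y \|^2$ shows that the recession cone of $S(E,M)$ is $E_+ \times \{0\}$. It has interior points only if $M = 0$.
\end{proof}

\section{Existence of affine realizations with affine and admissible state processes}\label{sec-main}

We now return to the SPDE. In (\ref{B4}), the term $\kappa_g$ is the mapping (\ref{kappa}) associated with $a_g$; for convex $\frd$ it can be replaced by (\ref{kappa-bar}). Let $\fri \subset H$ be nonempty.

\begin{definition}
The SPDE (\ref{SPDE}) has an \emph{affine realization generated by $\frd$ with initial points $\fri$ and with affine and admissible state processes} if every $h_0 \in \fri$ lies in the leaf $\calm_0$ of an invariant and affine foliation generated by $\frd$.
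\end{definition}

By Proposition~\ref{prop-fol} and Theorem~\ref{thm-adm}, on the canonical state space this agrees with \cite[Def.~3.3]{Tappe}. Our first result needs no assumption on $\fri$, and only the continuity of $\alpha$ and $\sigma$.

\begin{theorem}\label{thm-max}
Let $\frb_0$ be the set of all $g \in G$ for which (\ref{ODE}) has a solution with values in $\frb$ on some interval $[0,\delta]$ with $\delta > 0$. The SPDE (\ref{SPDE}) has an affine realization generated by $\frd$ with initial points $\fri$ and with affine and admissible state processes if and only if $\fri \subset \frb_0 \oplus \frd$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop-fol} and Theorem~\ref{thm-adm}, the parametrizations $\psi$ of the invariant and affine foliations are exactly the $\frb$-valued solutions of (\ref{ODE}).
\end{proof}

For open sets of initial points, the equation (\ref{ODE}) can be eliminated.

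\begin{assumption}\label{ass-open}
We have $\fri = \partial \fri \oplus \frd$ with $\partial \fri \subset G$, and $\partial \fri \cap \cald(A)$ is open in $G \cap \cald(A)$ for the graph norm.
\end{assumption}

\begin{assumption}\label{ass-drift}
One of the following conditions holds:
\begin{enumerate}
\item[(a)] $\Pi_G \alpha : H \to H$ is locally Lipschitz continuous.
\item[(b)] $\alpha(H)$ is contained in a finite dimensional subspace of $\cald(A)$.
\end{enumerate}
\end{assumption}

\begin{lemma}\label{lemma-ODE}
Suppose that Assumption~\ref{ass-drift} holds and that $V \subset \cald(A)$. Then (\ref{ODE}) has a local solution for every $g \in G \cap \cald(A)$.
\end{lemma}

\begin{proof}
The operator $A\Pi_G = A - A\Pi_V$ is a bounded perturbation of $A$, so it generates a $C_0$-semigroup $(T_t)$. Put $f(h) := Ax_* + \Pi_G \alpha(\Pi_G h + x_*)$. It suffices to find a solution $\varphi \in C^1([0,\delta];H)$ with values in $\cald(A)$ of
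\begin{align*}
\varphi' = A\Pi_G \varphi + f(\varphi), \qquad \varphi(0) = g.
\end{align*}
Indeed, $\psi := \Pi_G \varphi$ then satisfies (\ref{ODE}), and $A\psi = \varphi' - f(\varphi)$ is continuous.

In case (a) we use a standard argument; cf.\ \cite[Thm.~6.1.6]{Pazy}. There is a local mild solution $\varphi$. Since $g \in \cald(A)$, Gronwall's inequality gives
\begin{align*}
\| \varphi(t+s) - \varphi(t) \| \leq c \| \varphi(s) - g \| \leq c's
\end{align*}
for small $s,t \geq 0$. Thus $F := f \circ \varphi$ is Lipschitz continuous, and as $H$ is a Hilbert space, it is the integral of a bounded derivative. Hence $\int_0^t T_{t-s}F(s)ds$ has the continuous derivative $T_t F(0) + \int_0^t T_{t-s}F'(s)ds$, and $\varphi$ is a classical solution by \cite[Thm.~4.2.4]{Pazy}.

In case (b), the mapping $f$ is the sum of a constant and a continuous mapping into a finite dimensional subspace of $\cald(A)$, and it is bounded on a closed ball around $g$. For small $\delta$, the mapping $\varphi \mapsto T_{\bullet}g + \int_0^{\bullet} T_{\bullet - s}f(\varphi(s))ds$ is a continuous self-map of the set of continuous curves in this ball. Its range is relatively compact by the Arzel\`a--Ascoli theorem. Schauder's theorem provides a mild solution. It is classical, because the inhomogeneity is the sum of a constant and a function in $C([0,\delta];\cald(A))$; see \cite[Sec.~4.2]{Pazy}.
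\end{proof}

\begin{theorem}\label{thm-main}
Let $\frd$ be any closed set with affine hull $V$, and let Assumptions~\ref{ass-open} and \ref{ass-drift} hold. Then the following statements are equivalent:
\begin{enumerate}
\item[(i)] The SPDE (\ref{SPDE}) has an affine realization generated by $\frd$ with initial points $\fri$ and with affine and admissible state processes.
\item[(ii)] Every $g \in \partial \fri$ satisfies (\ref{B1})--(\ref{B4}).
\end{enumerate}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii): By Theorem~\ref{thm-max} we have $\partial \fri \subset \frb_0 \subset \frb$.

(ii) $\Rightarrow$ (i): Condition (\ref{B1}) gives $V \subset \cald(A)$ and $\partial \fri \subset \cald(A)$. For $g \in \partial \fri$, the solution from Lemma~\ref{lemma-ODE} is continuous for the graph norm, so it remains in $\partial \fri \subset \frb$ for a positive time. Hence $\partial \fri \subset \frb_0$, and Theorem~\ref{thm-max} applies.
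\end{proof}

\begin{remark}
Case (a) contains \cite[Thm.~3.6]{Tappe}. Case (b) covers the drifts $\alpha = S\sigma^2$ of \cite[Thm.~4.5]{Tappe}, where the Lipschitz continuity of $\sigma^2$ is thus not needed.
\end{remark}

\begin{corollary}\label{cor-nondeg}
Suppose that (\ref{SPDE}) has an affine realization generated by $\frd$ with initial points $\fri$ and with affine and admissible state processes. If $\sigma_1(h),\ldots,\sigma_n(h)$ span $V$ for some $h \in \fri$, then $\frd$ is one of the sets in Theorem~\ref{thm-nondeg}. Each of these sets occurs for some equation (\ref{SPDE}).
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop-fol} and Theorem~\ref{thm-nondeg}. For the last statement take $H = V$, $A = 0$, $\alpha = b$ and $\sigma = |a|^{1/2}$.
\end{proof}

Neither assumption can be dropped from Theorem~\ref{thm-main}.

\begin{example}\label{ex-open}
Let $H = G \oplus V = \bbr \times \bbr$, $\frd = \bbr_+$, $A = 0$, $\sigma = 0$ and $\alpha(g,x) = (1,-g)$. Then $\frb = (-\infty,0]$ and $\frb_0 = (-\infty,0)$. For $\partial \fri = \frb$, statement (ii) holds and (i) fails.
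\end{example}

\begin{example}\label{ex-modulus}
Let $\omega : \bbr_+ \to \bbr_+$ be nondecreasing with $\omega(t)/t \to \infty$ as $t \downarrow 0$. Choose $n_j > 0$ with $n_{j+1} \geq 2n_j$ and $\omega(t) \geq \sqrt{j}\,t$ for $t \leq 2/n_j$. Define $f : \bbr \to \ell^2(\mathbb{C})$ by $f(s) := (n_j^{-1} e^{i n_j s})_{j \geq 1}$. For $t > 0$, let $J$ be the number of indices with $n_j t \leq 2$. Then
\begin{align*}
\| f(s+t) - f(s) \|^2 \leq \sum_j \min \{ t^2, 4n_j^{-2} \} \leq (J+2)t^2 \leq \omega(t)^2 + 2t^2.
\end{align*}
Let $\frd \subset V$ be arbitrary, let $G = \bbr \times \ell^2(\mathbb{C})$ as a real space, and set
\begin{align*}
A(s,u,x) := (0,(i n_j u_j)_j,0), \qquad \alpha(s,u,x) := (1,f(s),0), \qquad \sigma := 0.
\end{align*}
The modulus of continuity of $\alpha$ is $O(\omega)$ at zero. The set $\partial \fri = G \cap \cald(A)$ satisfies Assumption~\ref{ass-open} and (ii). However, a solution of (\ref{ODE}) with $g = 0$ would have $u(t) = tf(t)$, and so would lie outside $\cald(A)$ for all $t > 0$. Hence (i) fails.
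\end{example}

\section{The HJMM equation and the maximal set of initial curves}\label{sec-HJMM}

In this section, we illustrate the results on state spaces which are curved or nonconvex. Let $H$ be the space of absolutely continuous curves $h : \bbr_+ \to \bbr$ with
\begin{align*}
\| h \|^2 = |h(0)|^2 + \int_0^{\infty} |h'(\tau)|^2 (1+\tau)^4 d\tau < \infty.
\end{align*}
The HJMM equation is (\ref{SPDE}) with the generator $A = d/d\tau$ of the shifts $(S_t)$ and with $\alpha(h) = \sum_k \sigma_k(h) \int_0^{\bullet} \sigma_k(h)$; see \cite[Sec.~6]{Tappe}. In what follows, juxtaposition of matrices denotes the ordinary matrix product.

Let $\bbs^d$ be the space of symmetric matrices of size $d \geq 2$. For $\Gamma \in \bbr^{d \times d}$ and $R \in \bbs^d$, let $\Lambda : \bbr_+ \to \bbs^d$ solve
\begin{align}\label{Riccati}
\Lambda' = R + \Gamma^{\top}\Lambda + \Lambda \Gamma - 2\Lambda^2, \qquad \Lambda(0) = 0.
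\end{align}
We suppose that the entries $\lambda_{ij}$, $i \leq j$ of $\lambda := \Lambda'$ are linearly independent elements of $\cald(A)$. For example, take $\Gamma = -{\rm diag}(\gamma_i)$ with $\gamma_i > 0$ and distinct sums $\gamma_i + \gamma_j$, $i \leq j$, and $R_{ij} = \varepsilon$ with small $\varepsilon > 0$. Then $\lambda$ and its derivatives decay exponentially, and $\lambda_{ij}(\tau)/\varepsilon \to e^{-(\gamma_i + \gamma_j)\tau}$ as $\varepsilon \to 0$.

Put $\iota(x) := \Tr(\lambda x)$ and $V := \iota(\bbs^d)$. Let $\ell \in L(H,\bbs^d)$ be a left inverse of $\iota$, and let $G := \ker \ell$. We take $n = d^2$ and
\begin{align*}
\sigma_{ij}(h) := 2 \big( |\ell(h)|^{1/2} \lambda \big)_{ij}, \qquad \frd_k := \{ \iota(x) : x \succeq 0, \ \rank x \leq k \}, \quad 1 \leq k \leq d.
\end{align*}
For $g \in G \cap \cald(A)$, let $\theta_g : \bbr_+ \to \bbs^d$ be the unique continuous solution of the linear Volterra equation
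\begin{align}\label{Volterra}
\theta(t) = \ell(S_t Ag) - \int_0^t \ell \big( S_{t-s} A \iota(\theta(s)) \big) ds.
\end{align}
Equations of this type are familiar from Hull--White extensions of short rate models; see \cite{HSTW}.

\begin{proposition}
The maximal set of initial curves for an affine realization generated by $\frd_k$ with affine and admissible state processes consists of all $g + v$ with $g \in G \cap \cald(A)$ and $v \in \frd_k$ such that, for all sufficiently small $t \geq 0$,
\begin{align*}
\theta_g(t) \succeq (d-1)I \quad \text{if } k = d, \qquad \theta_g(t) = kI \quad \text{if } k < d.
\end{align*}
\end{proposition}

\begin{proof}
We have $\alpha(h) = 2\Tr((\lambda \Lambda + \Lambda \lambda)|\ell(h)|)$, and by (\ref{Riccati}) we have $2(\lambda \Lambda + \Lambda \lambda) = \Gamma^{\top}\lambda + \lambda \Gamma - \lambda'$. So $\alpha : H \to H$ is Lipschitz continuous, and
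\begin{align*}
\beta(g + \iota(x)) = Ag + \iota(\Gamma x + x\Gamma^{\top}), \quad g \in G \cap \cald(A), \ x \succeq 0.
\end{align*}
Thus (\ref{B1})--(\ref{B3}) hold exactly for $g \in G \cap \cald(A)$.

Identify $V$ with $\bbs^d$, and $u \in \bbs^d$ with the function $x \mapsto \Tr(ux)$. The product of $u$ and $v$ in the sense of Section~\ref{sec-adm} is $2(uv + vu)$. The flows $x \mapsto e^{2tu}xe^{2tu}$ preserve $\frd_k$, so $a_g$ is parallel. The normal form has $E = \bbs^d$, $M = 0$ and $\epsilon_1 = 4I$. Hence $\kappa(x) = (\rank x)I$ and $\bar{\kappa} = (d-1)I$.

The linear part $u$ of a normal at $x$ satisfies $ux = 0$, so it annihilates $\Gamma x + x\Gamma^{\top}$. For $k = d$, condition (\ref{B4}) therefore reads $\ell(Ag) \succeq (d-1)I$. Let $k < d$. Near a point $x$ of rank $k$ the set $\frd_k$ is a manifold, and every $u$ with $ux = 0$ is a normal. Letting $x$ vary forces $\ell(Ag) = kI$. This is also sufficient, because at points of smaller rank all normals satisfy $u \succeq 0$.

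Finally, with $x_* = 0$ equation (\ref{ODE}) reads $\psi' = A\psi - \iota(\ell(A\psi))$, and it has a local solution by Lemma~\ref{lemma-ODE}. Applying $\ell A$ to the variation of constants formula shows that $\ell(A\psi)$ solves (\ref{Volterra}) for every solution $\psi$. The result follows from Theorem~\ref{thm-max}.
\end{proof}

\begin{appendix}

\section{Convex cones and Jordan algebras}\label{app}

This appendix recalls the facts on Jordan algebras used in Section~\ref{sec-adm}, and proves the lemma which produces the Jordan identity. All spaces are real and finite dimensional. A Jordan algebra is a commutative algebra with $u(u^2v) = u^2(uv)$. For (J1) we refer to \cite{Jacobson, Penico}, and for (J2)--(J4) to \cite[Chaps.~II--IV]{FK}.

\begin{enumerate}
\item[(J1)] A Jordan algebra is power associative and satisfies
\begin{align*}
[L_u,L_{vw}] + [L_v,L_{wu}] + [L_w,L_{uv}] = 0.
\end{align*}
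It is the direct sum of its radical (the largest nil ideal) and a semisimple subalgebra, which has a unit. For an idempotent $e$, the operator $L_e$ is diagonalizable with eigenvalues in $\{0,\frac{1}{2},1\}$. Its eigenspaces satisfy $P_1 P_1 \subset P_1$, $P_1 P_{1/2} \subset P_{1/2}$ and $P_1 P_0 = 0$.

\item[(J2)] A unital Jordan algebra $E$ is Euclidean if a sum of squares vanishes only trivially; we allow $E = 0$. It is a direct sum of simple ideals. With the Jordan trace $\tr$, the form $\tr(pq)$ is an inner product for which all $L_p$ are symmetric and all derivations are skew. The cone $E_+$ of squares is self-dual. Its interior is $\Omega = \{ \exp p : p \in E \}$, and $e^{L_p}e = \exp p$. The operators $e^{L_p}$ generate the identity component of the automorphism group of $E_+$. Its orbits in $E_+$ are the sets with prescribed rank in each simple ideal.

\item[(J3)] Each element of $E$ has a spectral decomposition $\sum_j \lambda_j c_j$ with a Jordan frame $(c_j)$. The frame gives an orthogonal decomposition $E = \bigoplus_{j \leq k} E_{jk}$ with $E_{jj} = \bbr c_j$. We write $E_{kj} = E_{jk}$, and have $q^2 = \frac{1}{2}\tr(q^2)(c_j + c_k)$ for $q \in E_{jk}$. Multiplication by $\sum_j \lambda_j c_j$ acts on $E_{jk}$ as $(\lambda_j + \lambda_k)/2$. For $j \neq k$, the dimension of $E_{jk}$ is the Peirce constant $d_i$ if $c_j$ and $c_k$ lie in the same simple ideal $E_i$, and zero otherwise. For rank one we set $d_i := 0$.

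\item[(J4)] A representation of $E$ on $M$ is a linear mapping $\phi : E \to L(M)$ with $\phi(e) = I$ and $2\phi(pq) = \phi(p)\phi(q) + \phi(q)\phi(p)$. It maps invertible elements to invertible operators. If $E$ is simple of rank $\rho$ and all $\phi(p)$ are self-adjoint, then $\Tr \phi(p) = \tr(p) \dim M / \rho$.
\end{enumerate}

The following lemma is in the spirit of the classical theory of quadratic vector fields on tube domains and of the Jordan algebra of a convex cone; see \cite{KMO, DK, Satake}. We give a direct proof using the Koecher--Vinberg characteristic function.

\begin{lemma}\label{lemma-cone}
Let $\calw$ be a commutative algebra, and let $C \subset \calw$ be a closed convex cone with nonempty interior which contains no line. Let $\frg$ be the Lie algebra of all $T \in L(\calw)$ with $e^{tT}C = C$ for all $t \in \bbr$. If $L_v \in \frg$ for all $v \in \calw$, then the following statements are true:
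\begin{enumerate}
\item $\calw$ is a Jordan algebra.
\item If $T \in \frg$ and $Tu_0 = Tu_0^2 = 0$ for an interior point $u_0$ of $C$, then $T$ is a derivation.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\frp$ be the space of symmetric bilinear mappings $Q : \calw \times \calw \to \calw$ such that $Q_v := Q(v,\cdot) \in \frg$ for all $v$, and put $\tau_Q(v) := \Tr Q_v$. Let $C^*$ be the dual cone. On the interior of $C$, the function $F(u) := \log \int_{C^*} e^{-\langle \xi,u \rangle} d\xi$ is smooth and has a positive definite Hessian; see \cite[Sec.~I.3]{FK}. A change of variables gives $F(e^{tT}u) = F(u) - t\Tr T$ for $T \in \frg$. Hence $DF(u)Q(u,v) = -\tau_Q(v)$ for $Q \in \frp$. Differentiating with respect to $u$ in the direction $w$, and then setting $v = u$, we obtain
\begin{align}\label{key}
D^2F(u)(Q(u,u),w) = \tau_Q(w).
\end{align}
Consequently, $\tau_Q = 0$ implies $Q = 0$. Moreover, if $Q(u_0,u_0) = 0$ for one interior point $u_0$, then $\tau_Q = 0$, and so $Q = 0$.

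For $T \in \frg$ we set
\begin{align*}
Q^T(u,w) := T(uw) - (Tu)w - u(Tw).
\end{align*}
Then $Q^T \in \frp$, because $Q^T_u = [T,L_u] - L_{Tu}$. In the situation of (2) we have $Q^T(u_0,u_0) = 0$. Hence $Q^T = 0$, which proves (2).

For $Q,Q' \in \frp$ consider the cubic mapping $P(u) := Q'(u,Q(u,u)) - Q(u,Q'(u,u))$. We have
\begin{align*}
DP(u) = Q'_{Q(u,u)} - Q_{Q'(u,u)} + 2[Q'_u,Q_u] \in \frg.
\end{align*}
The trace of this operator is $\tau_{Q'}(Q(u,u)) - \tau_Q(Q'(u,u))$. By (\ref{key}) and the symmetry of the Hessian, it vanishes in the interior of $C$, and hence everywhere. Differentiating once more shows that $D^2P(u) \in \frp$ and $\tau_{D^2P(u)} = 0$. Therefore $D^2P = 0$, and $P = 0$ by homogeneity.

We apply this with $Q(u,w) = uw$ and $Q' = Q^{L_v}$, and obtain
\begin{align}\label{id1}
vu^3 - u^2(uv) - 2u(u^2v) + 2u(u(uv)) = 0,
\end{align}
where $u^3 := uu^2$. For $v = u$ this reads $uu^3 = u^2u^2$. Differentiating the latter identity in the direction $v$ gives
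\begin{align}\label{id2}
vu^3 - 4u^2(uv) + u(u^2v) + 2u(u(uv)) = 0.
\end{align}
Subtracting (\ref{id1}) from (\ref{id2}) yields $u(u^2v) = u^2(uv)$, which proves (1).
\end{proof}

\end{appendix}

\begin{thebibliography}{99}

\bibitem{ABI} E.~Abi Jaber, B.~Bouchard and C.~Illand, \emph{Stochastic invariance of closed sets with non-Lipschitz coefficients}, Stochastic Process. Appl. 129 (2019); arXiv:1607.08717.

\bibitem{AT} E.~Abi Jaber and S.~Tappe, \emph{Stochastic invariance in infinite dimension beyond Lipschitz coefficients}, arXiv:2602.18902 (2026).

\bibitem{BS} T.~Bj\"ork and L.~Svensson, \emph{On the existence of finite-dimensional realizations for nonlinear forward rate models}, Math. Finance 11 (2001).

\bibitem{Bony} J.-M.~Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier 19 (1969).

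\bibitem{CFMT} C.~Cuchiero, D.~Filipovi\'c, E.~Mayerhofer and J.~Teichmann, \emph{Affine processes on positive semidefinite matrices}, Ann. Appl. Probab. 21 (2011).

\bibitem{CKMT} C.~Cuchiero, M.~Keller-Ressel, E.~Mayerhofer and J.~Teichmann, \emph{Affine processes on symmetric cones}, J. Theoret. Probab. 29 (2016); arXiv:1112.1233.

\bibitem{CT} C.~Cuchiero and J.~Teichmann, \emph{Path properties and regularity of affine processes on general state spaces}, S\'eminaire de Probabilit\'es XLV (2013); arXiv:1107.1607.

\bibitem{DK} J.~Dorfmeister and M.~Koecher, \emph{Regul\"are Kegel}, Jahresber. Deutsch. Math.-Verein. 81 (1979).

\bibitem{DFS} D.~Duffie, D.~Filipovi\'c and W.~Schachermayer, \emph{Affine processes and applications in finance}, Ann. Appl. Probab. 13 (2003).

\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

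\bibitem{FK} J.~Faraut and A.~Kor\'anyi, \emph{Analysis on Symmetric Cones}, Oxford University Press, 1994.

\bibitem{FT} D.~Filipovi\'c and J.~Teichmann, \emph{Existence of invariant manifolds for stochastic equations in infinite dimension}, J. Funct. Anal. 197 (2003).

\bibitem{GS} C.~Gourieroux and R.~Sufana, \emph{A classification of two-factor affine diffusion term structure models}, J. Financ. Econom. 4 (2006).

\bibitem{GT} M.~Grasselli and C.~Tebaldi, \emph{Solvable affine term structure models}, Math. Finance 18 (2008).

\bibitem{HSTW} P.~Harms, D.~Stefanovits, J.~Teichmann and M.~V.~W\"uthrich, \emph{Consistent recalibration of yield curve models}, Math. Finance 28 (2018); arXiv:1502.02926.

\bibitem{Jacobson} N.~Jacobson, \emph{Structure and Representations of Jordan Algebras}, Amer. Math. Soc., 1968.

\bibitem{KMO} W.~Kaup, Y.~Matsushima and T.~Ochiai, \emph{On the automorphisms and equivalences of generalized Siegel domains}, Amer. J. Math. 92 (1970).

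\bibitem{KL} P.~Kr\"uhner and M.~Larsson, \emph{Affine processes with compact state space}, Electron. J. Probab. 23 (2018); arXiv:1706.07579.

\bibitem{Pazy} A.~Pazy, \emph{Semigroups of Linear Operators and Applications to Partial Differential Equations}, Springer, 1983.

\bibitem{Penico} A.~J.~Penico, \emph{The Wedderburn principal theorem for Jordan algebras}, Trans. Amer. Math. Soc. 70 (1951).

\bibitem{Rock} R.~T.~Rockafellar, \emph{Convex Analysis}, Princeton University Press, 1970.

\bibitem{Satake} I.~Satake, \emph{Algebraic Structures of Symmetric Domains}, Princeton University Press, 1980.

\bibitem{SV} P.~Spreij and E.~Veerman, \emph{Affine diffusions with non-canonical state space}, Stoch. Anal. Appl. 30 (2012); arXiv:1004.0429.

\bibitem{Tappe} S.~Tappe, \emph{Affine realizations with affine state processes for stochastic partial differential equations}, Stochastic Process. Appl. 126 (2016); arXiv:1907.00336.

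\end{thebibliography}

\end{document}
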